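\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Exactly quantized vortex motion in a compressible superfluid on a cylindrical surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In an incompressible superfluid, a point vortex on an infinite cylinder of radius $R$ circles the axis with a velocity that is an odd multiple of $\hbar/(2MR)$, where $M$ is the particle mass.
We prove that this quantization is exact for the full Gross-Pitaevskii equation, at every ratio of $R$ to the healing length $\xi$.
A rigidly moving single vortex exists for every $R/\xi$, and no other azimuthal velocities are possible.
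This vortex is nonlinearly stable, even when it moves supersonically relative to the fluid.
After a perturbation of size $\delta$, its azimuthal position departs from uniform quantized motion by at most a constant times $\delta^2$, for all times.
For states of arbitrary finite energy, which may contain sound and additional vortex pairs, the center of vorticity follows the quantized motion to within an explicit, time-independent distance proportional to $\xi$.
Two Appendices supply the estimates at the ends of the cylinder and the global existence of solutions.
\end{abstract}

\maketitle

\section{Introduction}

Vortices in thin superfluid films are usually treated as point singularities of an ideal incompressible flow. Quantum mechanics then enters only through the single-valued condensate wave function. On a multiply connected surface, this condition also constrains the motion of the vortices. Guenther, Massignan, and Fetter~\cite{GMF17} showed that a positive point vortex on an infinite cylinder of radius $R$ must circle the axis with velocity
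\beq\label{U}
U=\left(n_\up+\frac12\right)\frac{\hbar}{MR},
\eeq
where $M$ is the particle mass and the integer $n_\up$ is the winding number above the vortex. Ho and Huang~\cite{Ho15} had found the two simplest flow patterns earlier. The theory has since been extended to cones~\cite{MF19}, tori~\cite{GMF20}, other surfaces of revolution~\cite{CMF22}, and massive vortices on an annulus~\cite{Cald23}.

These velocity laws are derived for point vortices. A dilute condensate instead obeys the Gross-Pitaevskii (GP) equation
\beq\label{GP}
i\hbar\,\partial_t\Psi=-\frac{\hbar^2}{2M}\nabla^2\Psi+g|\Psi|^2\Psi,\qquad g>0.
\eeq
At background density $n$, the vortex core has size $\xi=\hbar/\sqrt{2Mgn}$. The fluid also carries sound, and vortex pairs can appear and annihilate. Standard derivations of point-vortex dynamics from Eq.~\eqref{GP} require small cores and hold for limited times~\cite{CJ98,LX99,JS08}. They leave open whether Eq.~\eqref{U} has corrections in $\xi/R$, whether a steadily moving vortex exists for $R\lesssim\xi$, and whether the motion survives a disturbance.

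Here we answer these questions for every $R/\xi$. Section~\ref{sec:frame} shows that every rigidly moving solution with unit net vorticity has exactly the azimuthal velocity \eqref{U}. It also introduces a comoving frame in which the conserved energy is nonnegative.

In Sec.~\ref{sec:exist} we construct such a solution with exactly one zero. Section~\ref{sec:energy} proves that it is a strict local minimum of the comoving energy, apart from translations and a constant phase.

Section~\ref{sec:motion} contains the main dynamical results. A state at a small distance $\delta$ from the vortex stays within a distance of order $\delta$ of a translated vortex, whose azimuthal position obeys
\beq\label{main1}
|x_0(t)-x_0(0)-Ut|\le CR\,\delta^2\qquad\text{for all }t,
\eeq
with $C$ depending only on $R/\xi$. For a state of any comoving energy $E$, measured in units of $\hbar^2n/2M$, the net azimuthal displacement $\Delta x_G$ of the vortex cores obeys
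\beq\label{main2}
|\Delta x_G(t)-Ut|\le\frac{\kappa}{\sqrt2\,\pi}\,E\,\xi\qquad\text{for all }t.
\eeq
The number $\kappa$ depends only on the weight $G$ that identifies the cores, and it can be taken arbitrarily close to $2$.

A vortex on a cylinder is equivalent to a periodic row of vortices in the plane. Baggaley and Parker~\cite{BP18} and Giacomelli and Carusotto~\cite{GC23} studied such rows numerically with the GP equation and found Kelvin-Helmholtz and other instabilities. Our setting differs in that it has no walls and admits only perturbations with the period of the row. The closest rigorous works known to us concern rotating solutions with small cores on closed surfaces~\cite{Chen14}, traveling waves with zero net vorticity on a cylinder~\cite{dLGS}, and a stationary vortex in a strip~\cite{AS23}. Our stability argument adapts methods developed for the planar vortex~\cite{OS97,dPFK04,GPS22}, the black soliton~\cite{BGSS08,GS15}, and two-component domain walls~\cite{ABCP15,CPP18}. The orbital stability theorems in those works allow the error in position to grow linearly in time, whereas Eq.~\eqref{main1} is uniform in time.

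Appendix~\ref{app:ends} derives the estimates needed at the two ends of the cylinder, and Appendix~\ref{app:cauchy} shows that the solutions exist for all times.

\section{Compressible superfluid on an infinite cylinder}\label{sec:frame}

Let $x$ be the coordinate around the circumference, with period $2\pi R$, and let $y$ be the axial coordinate. The labels $\up$ and $\dn$ refer to $y\to+\infty$ and $y\to-\infty$. If the winding numbers there are $n_\up$ and $n_\dn$, the net vortex charge is $q=n_\dn-n_\up$.

\subsection{Velocity of a rigidly moving pattern}\label{sec:rigid}

Consider a smooth solution $\Psi=e^{-i\mu t/\hbar}\Psi_s(\bm r-\bm Vt)$ with $q\ne0$ that becomes a uniform flow at each end. By this we mean that, uniformly in $x$, the density $\rho=|\Psi|^2$ tends to a positive constant, its first and second derivatives tend to zero, and the flow velocity $\bm v$ tends to a constant. We do not assume that $\rho_\up=\rho_\dn$. Single-valuedness gives $v_{x\up}=n_\up\hbar/MR$ and $v_{x\dn}=n_\dn\hbar/MR$.

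Equation~\eqref{GP} implies $\partial_t\rho+\bm\nabla\cdot\bm j=0$ and $\partial_tj_k+\partial_l\Pi_{kl}=0$, where
\beq
\bm j=\frac{\hbar}{M}\im(\Psi^*\bm\nabla\Psi),\qquad
\Pi_{kl}=\frac{\hbar^2}{M^2}\left[\re(\partial_k\Psi^*\partial_l\Psi)-\frac{\delta_{kl}}4\nabla^2\rho\right]+\delta_{kl}\frac{g\rho^2}{2M}.
\eeq
These quantities are smooth in the vortex cores. Set $\partial_t=-\bm V\cdot\bm\nabla$ and integrate around the cylinder. Then $\oint(j_y-V_y\rho)\,dx$ and $\oint(\Pi_{ky}-V_yj_k)\,dx$ are independent of $y$, so that each of
\beq
J=\rho\,(v_y-V_y),\qquad Jv_x,\qquad Jv_y+\frac{g\rho^2}{2M}
\eeq
has the same value at both ends. Since $v_{x\up}\neq v_{x\dn}$, the first two conditions force $J=0$. Hence $v_{y\up}=v_{y\dn}=V_y$, and the third gives $\rho_\up=\rho_\dn$. These are the classical conditions at a tangential discontinuity~\cite{LL}.

The real part of Eq.~\eqref{GP} divided by $\Psi$ gives one more relation, a steady form of Anderson's phase-slip equation~\cite{And66}. At either end it reads
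\beq
\mu+M\bm V\cdot\bm v=\tfrac12Mv^2+g\rho .
\eeq
Subtraction leaves $V_x(v_{x\up}-v_{x\dn})=\frac12(v_{x\up}^2-v_{x\dn}^2)$, and therefore
\beq\label{Vq}
V_x=\left(n_\up+\frac q2\right)\frac{\hbar}{MR}.
\eeq
For $q=1$ this is Eq.~\eqref{U}, with no dependence on $\xi$.

\subsection{Comoving frame and its energy}

From now on we take $q=1$, density $n$ at both ends, and no axial flow at infinity. The case $q=-1$ follows by reflecting $y$. Write
\beq\label{boost}
\Psi=\sqrt n\,\exp\left\{\frac i\hbar\left[MUx-\left(\frac{MU^2}{2}+gn+\frac{\hbar^2}{8MR^2}\right)t\right]\right\}
\psi\left(\frac{x-Ut}{2R},\frac{y}{2R},\frac{\hbar t}{8MR^2}\right).
\eeq
Unless we refer to the laboratory, $x,y,t$ now denote the three dimensionless arguments of $\psi$. The prefactor in Eq.~\eqref{boost} changes sign on one circuit of the cylinder. Thus, for every $n_\up$,
\beq\label{gp}
i\partial_t\psi=-\nabla^2\psi-\psi+\lambda(|\psi|^2-1)\psi,\qquad \psi(x+\pi,y)=-\psi(x,y),\qquad\lambda=\left(\frac{2R}{\xi}\right)^2 .
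\eeq
Up to constant phases, the uniform flows at the two ends become
\beq
\psi_\up=\sin x+i\cos x=ie^{-ix},\qquad\psi_\dn=\sin x-i\cos x=-ie^{ix}.
\eeq

We call a state \emph{admissible} if it has the form $\psi=\varphi+h$, with both terms smooth and antiperiodic, where
\begin{enumerate}
\item $\varphi=e^{i\theta_\up}\psi_\up$ for large $y$ and $\varphi=e^{i\theta_\dn}\psi_\dn$ for large $-y$, with constant phases $\theta_\up$ and $\theta_\dn$;
\item $h$ and all its derivatives are square integrable.
\end{enumerate}
There is no restriction on the size of $h$. Appendix~\ref{app:cauchy} shows that an admissible state evolves uniquely for all times and remains admissible with the same $\varphi$. The evolution conserves the energy
\beq\label{E}
E(\psi)=\int_{-\infty}^\infty dy\left[\|\partial_y\psi\|_\circ^2+W(\psi)\right],\qquad
W(\psi)=\int_0^\pi dx\left[|\partial_x\psi|^2-|\psi|^2+\frac\lambda2(|\psi|^2-1)^2\right].
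\eeq
Here $\|\cdot\|_\circ$ is the $L^2$ norm on one circle of constant $y$. An antiperiodic function contains only harmonics $e^{ikx}$ with odd $k$. Consequently $W\ge0$, and both end states have $W=0$. The vortex thus connects two degenerate minima of $W$.

Below, an integral without limits runs over the cylinder, first in $x$ and then in $y$, and $\|\cdot\|$ is the corresponding $L^2$ norm. For complex numbers we write $f\cdot h=\re(f^*h)$. The letters $c$ and $C$ denote positive constants that depend only on $\lambda$. We define
\beq
Q_0(f)=\int\left(|\bm\nabla f|^2-|f|^2\right)\ge\|\partial_yf\|^2,\qquad
\|f\|_H^2=Q_0(f)+\int_{|y|<1}|f|^2,
\eeq
and let $H$ be the Hilbert space of antiperiodic functions for which this norm is finite. The Cauchy-Schwarz and Hardy inequalities in $y$ give
\beq\label{hardy}
\|f(\cdot,y)\|_\circ^2\le C(1+|y|)\|f\|_H^2,\qquad\int\frac{|f|^2}{1+y^2}\le C\|f\|_H^2 .
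\eeq
By the first bound, $\|f\|_H$ controls the $H^1$ norm on any finite part of the cylinder. With Rellich's theorem, it also shows that an integral of $|f|^2$ against an exponentially decaying weight is continuous along weakly convergent sequences in $H$. By the second bound, $\chi(y/\ell)f\to f$ in $H$ as $\ell\to\infty$, for a smooth cutoff $\chi$ equal to one near the origin. Smooth functions of compact support are therefore dense in $H$.

\section{Wave function of one vortex on a cylinder}\label{sec:exist}

We show that \emph{for every $\lambda>0$, Eq.~\eqref{gp} has an admissible stationary solution $\psi_0$ with exactly one zero, which is simple and has charge $+1$.} In the laboratory, this vortex moves rigidly with velocity $U$.

\subsection{Construction}

As for a vortex in a strip~\cite{AS23}, we minimize the energy within a symmetry class. Take $\psi=a+ib$, where the real function $a$ is odd in $x$ and even in $y$, and the real function $b$ is even in $x$ and odd in $y$. Antiperiodicity makes $a$ even and $b$ odd about $x=\pi/2$. Both are determined by their values on the quarter cell
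\beq
D=\{0<x<\pi/2,\ y>0\}.
\eeq
The class contains $\sin x+i\cos x\tanh y$, which has finite energy. Replacing $a$ by $|a|\sgn(\sin x)$ and $b$ by $|b|\sgn(y\cos x)$ preserves both the class and the energy. We may therefore choose a minimizing sequence with $a,b\ge0$ on $D$.

On any band of unit length in $y$, the energy bounds $\int|\psi|^4$, and hence also $\int|\bm\nabla\psi|^2$. A subsequence thus converges weakly in $H^1$ on every finite band. The energy of a finite band is weakly lower semicontinuous, and it cannot exceed the total energy because $W\geq0$. The limit $\psi_0=a+ib$ is therefore a minimizer.

The first variation of $E$ vanishes within the class by minimality, and for the other parities by symmetry. Hence
\beq\label{EL}
La=Lb=0,\qquad L=-\nabla^2-1+\lambda(a^2+b^2-1).
\eeq
Elliptic regularity~\cite{GT} and the uniform bound on unit bands show that $\psi_0$ is smooth and that it is bounded together with all its derivatives. Appendix~\ref{app:decay} shows that $\psi_0-\psi_\up$ and all its derivatives decay exponentially as $y\to\infty$. By symmetry, the same holds for $\psi_0-\psi_\dn$ as $y\to-\infty$, so $\psi_0$ is admissible.

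In particular, neither $a$ nor $b$ vanishes identically. The strong maximum principle~\cite{GT} then gives
\beq\label{pos}
a>0\quad\text{for }0<x<\pi,\qquad b>0\quad\text{for }|x|<\pi/2,\ y>0 .
\eeq
The origin is thus the only zero on the cylinder. At that point, Hopf's boundary lemma gives $\partial_xa>0$ and $\partial_yb>0$, while parity gives $\partial_ya=\partial_xb=0$. The zero is simple and has charge $+1$.

The same solution realizes every velocity in Eq.~\eqref{Vq}. For $q>1$, take $\psi_0$ for the radius $R/q$ and continue it over $q$ periods. It acquires the sign $(-1)^q$ on one circuit, which cancels the sign from the factor $\exp[i(n_\up+q/2)x/R]$ of the corresponding boost. We make no stability claim for these rings of $q$ vortices.

\subsection{Signs of the translation modes}\label{sec:signs}

The quadratic form of $L$ is
\beq
Q(f)=Q_0(f)-\lambda\int(1-|\psi_0|^2)|f|^2 .
\eeq
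It is bounded on $H$ because $1-|\psi_0|^2$ decays exponentially. Let $Q_D$ be the same expression integrated over $D$. For real $f$ with finite $H$ norm on $D$,
\begin{subequations}\label{gs}
\begin{align}
Q_D(f)&\ge\int_Da^2|\bm\nabla(f/a)|^2&&\text{if $f=0$ on the side $x=0$},\label{gsa}\\
Q_D(f)&\ge\int_Db^2|\bm\nabla(f/b)|^2&&\text{if $f=0$ on the sides $x=\pi/2$ and $y=0$}.\label{gsb}
\end{align}
\end{subequations}
To see this, first let $f$ be smooth and vanish for large $y$ and near the stated sides. Integration by parts with Eq.~\eqref{EL} then gives equality, since $a$ or $b$ has zero normal derivative on the remaining sides. The general case follows by density and Fatou's lemma.

Now let $(u_0,w_0)$ be either of the pairs
\beq\label{modes}
(\partial_xa,\,-\partial_xb),\qquad(-\partial_ya,\,\partial_yb).
\eeq
We claim that both members of each pair are positive in $D$. Differentiation of Eq.~\eqref{EL} gives
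\beq\label{lin}
(L+2\lambda a^2)u_0=2\lambda ab\,w_0,\qquad(L+2\lambda b^2)w_0=2\lambda ab\,u_0 .
\eeq
Parity and Eq.~\eqref{pos} give the following boundary values, where N denotes a vanishing normal derivative:
\beq\label{table}
\begin{array}{c|ccc}
 &\ x=0\ &\ x=\pi/2\ &\ y=0\ \\\hline
\partial_xa&\ge0&0&\mathrm N\\
-\partial_xb&0&\ge0&0\\
-\partial_ya&0&\mathrm N&0\\
\partial_yb&\mathrm N&0&\ge0
\end{array}
\eeq

Write $u_\pm=\max(\pm u_0,0)$ and $w_\pm=\max(\pm w_0,0)$ on $D$. The limits of $u_0$ and $w_0$ at large $y$ are nonnegative, so $u_-$ and $w_-$ decay exponentially. Multiply Eqs.~\eqref{lin} by $-u_-$ and $-w_-$, respectively, integrate over $D$, and add. By Eq.~\eqref{table} there are no boundary terms, and we find
\beq
Q_D(u_-)+Q_D(w_-)+2\lambda\int_D\left[(au_--bw_-)^2+ab\,(u_+w_-+u_-w_+)\right]=0 .
\eeq
Equation~\eqref{gsa} applies to $u_-$ and Eq.~\eqref{gsb} applies to $w_-$. Every term is therefore nonnegative and must vanish. In particular, $u_-$ is a constant multiple of $a$. The constant is zero, because $u_0$ vanishes on a side where $a>0$. The square in the integrand then gives $w_-=0$.

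Thus $u_0,w_0\ge0$. If one of them vanished identically, Eq.~\eqref{lin} would make the other vanish too, which is impossible because $\psi_0$ depends on both $x$ and $y$. The strong maximum principle now proves the claim. Applied after reflection, it also shows that each function is positive on the whole closure of $D$, except on the sides about which it is odd.

\section{Energy of a perturbed vortex}\label{sec:energy}

Let $\psi=\psi_0+\eps$ be admissible, with no symmetry assumed. We measure its distance from the vortex by
\beq\label{dist}
d(\psi)^2=\|\eps\|_H^2+\|\eta\|^2,\qquad\eta=|\psi|^2-|\psi_0|^2 .
\eeq
Expansion of the quartic term gives $E(\psi)-E(\psi_0)=Q(\psi)-Q(\psi_0)+\frac\lambda2\|\eta\|^2$. The cross term in $Q(\psi_0+\eps)$ vanishes by Eq.~\eqref{EL} and density. We obtain the exact identity
\beq\label{exact}
E(\psi)-E(\psi_0)=Q(\eps)+\frac\lambda2\|\eta\|^2,
\eeq
whose right side is at most $C\,d(\psi)^2$.

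\subsection{Second variation}

Replacing $\eta$ by its linear part $2\psi_0\cdot\eps$, and writing $\eps=u-iw$ with $u$ and $w$ real, we get the second variation
\beq
S(\eps)=Q(u)+Q(w)+2\lambda\int(au-bw)^2 .
\eeq
We show that \emph{$S(\eps)\ge0$ for every $\eps\in H$, with equality only for real linear combinations of $\partial_x\psi_0$, $\partial_y\psi_0$, and $i\psi_0$.} We may assume that the last integral is finite.

Decompose $u$ and $w$ by their parities in $x$ and $y$. The components fall into four sectors, in which $(u,w)$ has the parities of
\beq
(a,b),\qquad(b,a),\qquad(\partial_xa,\partial_xb),\qquad(\partial_ya,\partial_yb).
\eeq
The combination $au-bw$ has a different parity in each sector. Hence $S$ is a sum of four separate contributions, each equal to four times its value $S_D$ on the quarter cell.

\begin{enumerate}
\item In the first sector, Eqs.~\eqref{gs} give $S_D\ge0$. Equality requires $u=\alpha a$ and $w=\beta b$ with constants that satisfy $\alpha a^2=\beta b^2$. The side $x=0$ then gives $\beta=0$, so $\eps=0$.

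\item In the second sector, Eqs.~\eqref{gs} again give $S_D\geq0$. Equality requires $u=\alpha b$ and $w=\beta a$ with $\alpha=\beta$, so $\eps=-i\alpha\psi_0$.

\item In each of the last two sectors, let $(u_0,w_0)$ be the positive pair in Eq.~\eqref{modes} with the same parities. Set $u=\alpha u_0$ and $w=\beta w_0$, where $\alpha$ and $\beta$ are now functions. Suppose first that $u$ and $w$ are smooth and vanish for large $y$ and near the sides about which they are odd. Integration by parts with Eq.~\eqref{lin} gives
\beq
Q_D(u)+2\lambda\int_Da^2u^2=\int_D\left(u_0^2|\bm\nabla\alpha|^2+2\lambda ab\,u_0w_0\,\alpha^2\right),
\eeq
and similarly for $w$. Adding the cross term $-4\lambda\int_Dab\,uw$, we find that
\beq\label{squares}
S_D\ge\int_D\left[u_0^2|\bm\nabla\alpha|^2+w_0^2|\bm\nabla\beta|^2+2\lambda ab\,u_0w_0\,(\alpha-\beta)^2\right]
\eeq
holds as an equality. A general pair can be cut off in $y$ and then approximated in $H^1$ by such functions. Both steps converge in $H$, and $au-bw$ converges in $L^2$, so Fatou's lemma gives Eq.~\eqref{squares} in general. The right side is nonnegative and vanishes only if $\alpha=\beta$ is constant. In that case $\eps$ is a multiple of $\partial_x\psi_0$ or $\partial_y\psi_0$.
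\end{enumerate}

Division by a positive translation mode is familiar for the planar vortex~\cite{OS97,dPFK04} and for domain walls~\cite{ABCP15}, where the problem reduces to one variable. No such reduction is available on a cylinder. The two reflections and the signs found in Sec.~\ref{sec:signs} take its place.

\subsection{Finite perturbations}

We remove the three zero modes by imposing
\beq\label{orth}
\int\zeta_j\cdot\eps=0\quad(j=1,2,3),\qquad\zeta_1=i\partial_y\psi_0,\quad\zeta_2=\partial_y\psi_0,\quad\zeta_3=\frac{i\psi_0}{\cosh y}.
\eeq
All three functions $\zeta_j$ decay exponentially. By parity, their matrix of overlaps with $(\partial_x\psi_0,\partial_y\psi_0,i\psi_0)$ is diagonal. The last two diagonal entries are positive, and the first is
\beq\label{overlap}
\int\zeta_1\cdot\partial_x\psi_0=-\int\im(\partial_x\psi_0^*\,\partial_y\psi_0)=\frac12\left[\int_0^\pi dx\,\im(\psi_0^*\partial_x\psi_0)\right]_{y=-\infty}^{y=\infty}=-\pi .
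\eeq
The matrix is therefore invertible.

We claim that \emph{there is a $\delta_1>0$ such that Eq.~\eqref{orth} and $d(\psi)\le\delta_1$ imply}
\beq\label{coerc}
E(\psi)-E(\psi_0)\ge c\,d(\psi)^2 .
\eeq
The phonon spectrum has no gap, so it is important to keep $\eta$ unexpanded, as in Refs.~\cite{GS15,GPS22}.

If the claim fails, there is a sequence obeying Eq.~\eqref{orth} with $0<d_k=d(\psi_k)\to0$ and
\beq\label{contra}
\limsup_{k\to\infty}\,[E(\psi_k)-E(\psi_0)]/d_k^2\le0 .
\eeq
Along a subsequence, $\eps_k/d_k$ converges weakly in $H$ to some $\bar\eps$, and $\eta_k/d_k$ converges weakly in $L^2$. We have $\eta_k=2\psi_0\cdot\eps_k+|\eps_k|^2$, and the last term is $O(d_k^2)$ in $L^2$ on each finite band. The second limit is thus $2\psi_0\cdot\bar\eps$.

Equation~\eqref{exact} and weak lower semicontinuity give $S(\bar\eps)\le0$. Hence $\bar\eps$ is a zero mode. It also obeys Eq.~\eqref{orth}, so $\bar\eps=0$. It follows that $\int(1-|\psi_0|^2)|\eps_k|^2$ and $\int_{|y|<1}|\eps_k|^2$ are both $o(d_k^2)$. Equation~\eqref{exact} then gives $E(\psi_k)-E(\psi_0)\ge[\min(1,\lambda/2)-o(1)]\,d_k^2$. This contradicts Eq.~\eqref{contra} and proves the claim.

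\section{Motion of a perturbed vortex}\label{sec:motion}

The energy controls the shape of the vortex but not its position, since it is invariant under the transformations
\beq
(T_\gamma\psi)(x,y)=e^{-i\theta}\psi(x+X,y+Y),\qquad\gamma=(X,Y,\theta)\in\mathbb R^3 .
\eeq
A second conservation law fixes the azimuthal position.

\subsection{Conserved axial impulse}\label{sec:impulse}

For an admissible state, integration by parts shows that the axial momentum
\beq
p(\psi)=\int\im(\psi^*\partial_y\psi)=\int\im\left(\varphi^*\partial_y\varphi+2h^*\partial_y\varphi+h^*\partial_yh\right)
\eeq
exists as an improper integral. The second form converges absolutely. With Eq.~\eqref{gp}, it gives
\beq\label{pdot}
\frac{dp}{dt}=2\int\im(\partial_t\psi^*\partial_y\psi)=2\int\partial_y\psi\cdot i\partial_t\psi=\Big[W(\psi)-\|\partial_y\psi\|_\circ^2\Big]_{y=-\infty}^{y=\infty}=0 .
\eeq
The phases $\theta_\up$ and $\theta_\dn$ are also constant in time. Hence the impulse
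\beq
P(\psi)=p(\psi)-\pi(\theta_\up-\theta_\dn)\pmod{2\pi^2}
\eeq
is conserved. It is the analog of the untwisted momentum of Refs.~\cite{BGSS08,dLGS}.

In those works the net vorticity is zero, and the impulse is invariant under translations. Here $T_\gamma$ leaves $p$ unchanged but sends $\theta_\up$ to $\theta_\up-X-\theta$ and $\theta_\dn$ to $\theta_\dn+X-\theta$. Consequently
\beq\label{shift}
P(T_\gamma\psi)=P(\psi)+2\pi X\pmod{2\pi^2}.
\eeq
Papanicolaou and Tomaras~\cite{PT93} noted the corresponding link between momentum and vortex position in the plane. We also need the expansion
\beq\label{Pexp}
P(\psi)=P(\psi_0)-2\int\zeta_1\cdot\eps+O\big(d(\psi)^2\big)\pmod{2\pi^2},
\eeq
which Appendix~\ref{app:impulse} proves for small $d(\psi)$. The function $\zeta_1$ in Eq.~\eqref{orth} was chosen to eliminate its linear term.

\subsection{Small perturbations}

We can now prove the following statement. \emph{For every $\lambda>0$ there are constants $\delta_0,C>0$ with this property. If $\psi(0)$ is admissible and $\delta=d(\psi(0))\le\delta_0$, then there is a continuous function $\gamma(t)=(X(t),Y(t),\theta(t))$, with $|\gamma(0)|\le C\delta$, such that}
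\beq\label{stab}
d\big(T_{\gamma(t)}\psi(t)\big)\le C\delta\qquad\text{\emph{and}}\qquad|X(t)-X(0)|\le C\delta^2\qquad\text{\emph{for all }}t .
\eeq

First consider a single state $\psi$. The three functions $\int(T_{-\gamma}\zeta_j)\cdot\psi-\int\zeta_j\cdot\psi_0$ are continuously differentiable in $(\gamma,\psi)\in\mathbb R^3\times H$. They vanish at $(0,\psi_0)$, where their derivative in $\gamma$ is the invertible overlap matrix found above, up to the sign of one column. The implicit function theorem thus gives a $\delta_2>0$ and a continuous map $\Gamma$ such that $T_{\Gamma(\psi)}\psi$ obeys Eq.~\eqref{orth} whenever $d(\psi)\le\delta_2$. Moreover $|\Gamma(\psi)|\le C\,d(\psi)$, and $\Gamma(\psi)=0$ if $\psi$ already obeys Eq.~\eqref{orth}.

For $|\gamma|\le1$, the maps $T_\gamma$ are uniformly bounded on $H$ and $d(T_\gamma\psi_0)\le C|\gamma|$. It follows that $d(T_{\Gamma(\psi)}\psi)\le C\,d(\psi)$. After reducing $\delta_2$, we may therefore apply Eq.~\eqref{coerc} to $T_{\Gamma(\psi)}\psi$. If $\psi$ has the same energy as $\psi(0)$, then Eqs.~\eqref{exact} and \eqref{coerc} show that
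\beq\label{improve}
d(\psi)\le\delta_2\quad\Longrightarrow\quad d(T_{\Gamma(\psi)}\psi)\le C_1\delta ,
\eeq
with a fixed constant $C_1$.

Choose $\delta_0\le\delta_2$ so that $C_1\delta_0\le\delta_2/2$, and put $\gamma(0)=\Gamma(\psi(0))$. On any bounded time interval, $h(t)$ is uniformly continuous in $H^1$ and $|\psi(t)|^2-1$ is uniformly continuous in $L^2$. These two norms control changes in $d$ and are invariant under translations and phase changes. Hence there is a step $\tau>0$, uniform on the interval, such that $d(T_{\gamma(t_0)}\psi(t_0))\le\delta_2/2$ implies $d(T_{\gamma(t_0)}\psi(t))\le\delta_2$ for $|t-t_0|\le\tau$. For these times we define
\beq
\gamma(t)=\gamma(t_0)+\Gamma\big(T_{\gamma(t_0)}\psi(t)\big).
\eeq
Equation~\eqref{improve} restores the bound $C_1\delta$, and the step can be repeated. This proves the first part of Eq.~\eqref{stab}.

By construction, $T_{\gamma(t)}\psi(t)$ obeys Eq.~\eqref{orth}. Conservation of $P$ and Eqs.~\eqref{shift} and \eqref{Pexp} then give
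\beq
2\pi X(t)=P(\psi_0)-P(\psi(0))+O(\delta^2)\pmod{2\pi^2},
\eeq
with an error that is uniform in $t$. For small $\delta_0$, the continuous function $X(t)$ cannot pass from one branch to another. The second part of Eq.~\eqref{stab} follows. In the laboratory the vortex is at $x_0=Ut+2RX$, which proves Eq.~\eqref{main1}.

The point $(X,Y)$ always lies close to an actual zero of the wave function. To see this, let $\eps=T_\gamma\psi-\psi_0$ and consider circles about the origin with radii between $r$ and $2r$, for small $r$. By the Cauchy-Schwarz inequality, the mean of $\eps$ on each circle is at most $C\delta|\ln r|^{1/2}$, and its oscillation on at least one of them is at most $C\delta$. Since $|\psi_0|\ge cr$ there, $\psi$ has unit winding, and hence a zero, within a distance $C\delta|\ln\delta|^{1/2}$ of $(X,Y)$.

Note that the fluid at either end passes the vortex with speed $\hbar/2MR$. For $\lambda<2$ this exceeds the speed of sound $\sqrt{gn/M}$, and the vortex is nevertheless stable.

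\subsection{Perturbations of arbitrary energy}

A large perturbation can create vortex pairs, so we now follow the net motion of all the cores. Let $G(s)$ be smooth and nondecreasing, with $G(0)=0$ and $G(s)=1$ for $s\ge s_0$, where $s_0<1$. Define the azimuthal vortex current and its accumulated displacement by
\beq\label{KG}
K_G=\frac1\pi\,G'(|\psi|^2)\,\im(\partial_y\psi^*\partial_t\psi),\qquad X_G(t)=\int_0^tdt'\int K_G .
\eeq
This is a smoothed version of the usual defect current~\cite{Maz97}, and it vanishes outside the cores $|\psi|^2<s_0$.

To interpret it, follow a point $(x_j,y_j)$ at which $\psi$ keeps a fixed complex value $z$. At that point $\im(\partial_y\psi^*\partial_t\psi)=\dot x_j\im(\partial_x\psi^*\partial_y\psi)$. The last factor is the Jacobian of $\psi$, whose sign is the charge $q_j$. A change of variables gives
\beq
\dot X_G=\int\frac{d^2z}{\pi}\,G'(|z|^2)\sum_{j:\ \psi(x_j,y_j)=z}q_j\,\dot x_j .
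\eeq
The weight $G'(|z|^2)/\pi$ has unit integral, and $\sum_jq_j=1$ for almost every $z$ in its support. Thus $\dot X_G$ is the velocity of the center of vorticity, averaged over the values that $\psi$ takes in the cores. The displacement in the laboratory is $\Delta x_G=Ut+2RX_G$.

We show that \emph{every admissible solution obeys}
\beq\label{large}
|X_G(t)|\le\frac{\kappa E}{\pi\sqrt{2\lambda}}\quad\text{\emph{for all }}t,\qquad\kappa=\sup_{s>0,\ s\neq1}\frac{|G(s)-s|}{\sqrt s\,|s-1|}<\infty .
\eeq
For $\nu=y,t$, introduce the smooth functions
\beq
B_\nu=\left[\frac{G(|\psi|^2)}{|\psi|^2}-1\right]\im(\psi^*\partial_\nu\psi).
\eeq
Direct differentiation gives
\beq
\partial_yB_t-\partial_tB_y=2\pi K_G-2\im(\partial_y\psi^*\partial_t\psi).
\eeq
Integrate this identity over the cylinder. The function $B_t$ vanishes at both ends, and the last term integrates to zero by Eq.~\eqref{pdot}. Therefore
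\beq
2\pi X_G(t)=\int B_y(0)-\int B_y(t).
\eeq
By the definition of $\kappa$, we have $|B_y|\le\kappa\,\big||\psi|^2-1\big|\,|\partial_y\psi|$. Equation~\eqref{E} gives
\beq
E\ge\|\partial_y\psi\|^2+\frac\lambda2\big\||\psi|^2-1\big\|^2\ge\sqrt{2\lambda}\,\|\partial_y\psi\|\,\big\||\psi|^2-1\big\| .
\eeq
Hence $|\int B_y|\le\kappa E/\sqrt{2\lambda}$ at every time, which proves Eq.~\eqref{large}.

Since $\sqrt\lambda=2R/\xi$, this is Eq.~\eqref{main2}. The function $G(s)=\min(4s,1)$ has $\kappa=2$, and rounding its corner changes $\kappa$ by an arbitrarily small amount. In particular, the mean laboratory velocity $\Delta x_G/t$ tends to the quantized value $U$ with an error of order $1/t$, for every admissible initial state.

\section{Outlook and conclusions}

The quantized velocity of a vortex on an infinite cylinder does not rely on incompressibility or on a small core. In the GP equation it holds exactly for every $R/\xi$. The vortex is stable, and a disturbance of finite energy changes the net azimuthal displacement only by a bounded amount. Two facts account for this behavior. The comoving wave function is antiperiodic, which makes the flows at both ends ground states, and the conserved axial impulse measures the azimuthal position.

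The results concern a strictly two-dimensional condensate in mean-field theory, on a uniform cylinder of infinite length. The constants in Eq.~\eqref{stab} come from a compactness argument and are not explicit, unlike the one in Eq.~\eqref{large}. We have not bounded the axial coordinate $Y(t)$, which a long sound pulse can be expected to shift. We have also not shown that $\psi_0$ is the global minimum of $E$ among all admissible states.

On a finite cylinder, the walls exchange axial momentum with the fluid, and the point-vortex velocity depends on the height of the vortex~\cite{GMF17}. It would be interesting to know for how long Eq.~\eqref{main1} remains accurate there, once sound has returned from the ends.

\appendix

\section{Estimates at the ends of the cylinder}\label{app:ends}

\subsection{Circles of small energy}

Let $f(x)$ be antiperiodic with $W=W(f)\le1$, and write $f=A_+e^{ix}+A_-e^{-ix}+f_\perp$. The remainder contains only harmonics with $|k|\ge3$, for which $k^2-1\ge\frac45(k^2+1)$. Its $H^1$ norm and its maximum are therefore at most $C\sqrt W$. The quartic term in $W$ bounds $A_\pm$, and it then shows that
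\beq\label{twomode}
|f-f_\perp|^2-1=|A_+|^2+|A_-|^2-1+2\re\left(A_+A_-^*e^{2ix}\right)
\eeq
has $L^2$ norm at most $C\sqrt W$. Thus $|A_+|^2+|A_-|^2-1$ and $A_+A_-^*$ are both $O(\sqrt W)$. It follows that
\beq\label{slice}
\min_{\theta}\ \min_{\sigma=\up,\dn}\ \|f-e^{i\theta}\psi_\sigma\|_{H^1(0,\pi)}^2\le C\,W(f).
\eeq

\subsection{Exponential decay of the vortex profile}\label{app:decay}

Take $f=\psi_0(\cdot,y)$ with $y>0$. The parities and signs of $a$ and $b$ give $f-f_\perp=\alpha\sin x+i\beta\cos x$ with $\alpha,\beta\ge0$. Equation~\eqref{twomode} becomes $(\alpha^2-1)\sin^2x+(\beta^2-1)\cos^2x$, so that $\alpha$ and $\beta$ are $1+O(\sqrt W)$. Hence
\beq\label{slice0}
\|\psi_0(\cdot,y)-\psi_\up\|_{H^1(0,\pi)}^2\le C\,W(\psi_0(\cdot,y)).
\eeq
This also holds where $W>1$, because the left side is uniformly bounded.

Let $E_>(\ell)$ be the energy of $\psi_0$ in the region $y>\ell>0$. Construct a competitor that interpolates linearly from $\psi_0(\cdot,\ell)$ to $\psi_\up$ over $\ell<y<\ell+1$ and equals $\psi_\up$ beyond, with the symmetric change for $y<-\ell$. Its energy in $y>\ell$ is at most a constant times the left side of Eq.~\eqref{slice0} at $y=\ell$. Minimality gives
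\beq
E_>(\ell)\le C\,W(\psi_0(\cdot,\ell))\le-C\,E_>'(\ell),
\eeq
so $E_>$ decays exponentially. By Eq.~\eqref{slice0}, so does the $L^2$ norm of $\psi_0-\psi_\up$ on the band $\ell<y<\ell+1$. Interpolation with the uniform bounds on higher derivatives gives pointwise exponential decay of $\psi_0-\psi_\up$ and of each of its derivatives.

\subsection{Expansion of the impulse}\label{app:impulse}

Let $\psi=\psi_0+\eps$ be admissible, with $d=d(\psi)$ small. Equation~\eqref{Pexp} needs some care, because the phase of $\psi$ may wander by a large amount over long distances. We start from the identity
\beq
\im(\psi^*\partial_y\psi)-\im(\psi_0^*\partial_y\psi_0)=-2\zeta_1\cdot\eps+\partial_y\im(\psi_0^*\eps)+\im(\eps^*\partial_y\eps).
\eeq
For $y>0$ set $f=\psi_\up+\eps$, so that $\im(f^*\partial_yf)=\partial_y\im(\psi_\up^*\eps)+\im(\eps^*\partial_y\eps)$. Treating $y<0$ in the same way and integrating, we find
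\beq
P(\psi)-P(\psi_0)+2\int\zeta_1\cdot\eps=I_\up-I_\dn,\qquad
I_\up=\int_{y>0}\im(f^*\partial_yf)+\int_0^\pi dx\,\im(\psi_\up^*\eps)\Big|_{y=0}-\pi\theta_\up .
\eeq
The quantity $I_\dn$ has the same form, with $y$ reflected and $\up$ replaced by $\dn$. It therefore suffices to show that $I_\up=O(d^2)$ modulo $2\pi^2$.

We have $|f|^2-1=\eta+2(\psi_\up-\psi_0)\cdot\eps$. In addition, $f$ and $\eps$ have the same value of $Q_0$ on the half cylinder. Equation~\eqref{hardy} and the exponential decay of $\psi_0-\psi_\up$ then give
\beq\label{half}
\int_0^\infty dy\left[\|\partial_yf\|_\circ^2+W(f)\right]\le Cd^2 .
\eeq
Each unit interval of $y$ thus contains a circle with $W\le Cd^2$, and across the interval $f$ changes by at most $Cd$ in the norm $\|\cdot\|_\circ$. By Eq.~\eqref{slice}, every $f(\cdot,y)$ lies within $Cd$ of one of the two families $\{e^{i\theta}\psi_\up\}$ and $\{e^{i\theta}\psi_\dn\}$. These families are a distance $\sqrt{2\pi}$ apart, and $f(\cdot,0)$ lies within $Cd$ of $\psi_\up$. By continuity, the nearer family is always the first.

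Write $f=m(y)\psi_\up+f_1$, where $\int_0^\pi dx\,\psi_\up^*f_1=0$ on every circle. The squared distance to the first family is
\beq\label{near}
\pi(|m|-1)^2+\|f_1\|_\circ^2\le C\min\{d^2,W(f)\},
\eeq
where we have used Eq.~\eqref{slice} again. In particular $\frac12\le|m|\le2$, so $m$ has a continuous phase $\vartheta(y)$ with $|\vartheta'|\le2|m'|$. Since $m(0)=1+O(d)$, we can take $\vartheta(0)=O(d)$. At the other end, $\vartheta(\infty)=\theta_\up$ modulo $2\pi$. Substitution gives
\beq
I_\up=\pi\int_0^\infty dy\,(|m|^2-1)\,\vartheta'+\int_{y>0}\im(f_1^*\partial_yf_1)+\pi\left[\im m(0)-\vartheta(0)\right]\pmod{2\pi^2}.
\eeq
Both integrals are $O(d^2)$ by Eqs.~\eqref{half} and \eqref{near} and the Cauchy-Schwarz inequality. The last term is $O(d^2)$ because $m(0)=1+O(d)$. This proves Eq.~\eqref{Pexp}.

\section{Global solutions for admissible states}\label{app:cauchy}

We follow the standard argument of Brezis and Gallouet~\cite{BG80}; see Ref.~\cite{BS99} for the GP equation in the plane. In this Appendix, constants may depend on the initial state. With $\psi=\varphi+h$ and $\varphi$ fixed, Eq.~\eqref{gp} reads
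\beq
i\partial_th=-(\nabla^2+1)h+F(h),\qquad F(h)=\lambda(|\varphi+h|^2-1)(\varphi+h)-(\nabla^2+1)\varphi .
\eeq
Here $F$ is a cubic polynomial in $h$ and $h^*$. Its coefficients and their derivatives are bounded, and its constant term has compact support. For $k\ge2$, it is locally Lipschitz on the Sobolev space $H^k$ and obeys
\beq\label{tame}
\|F(h)\|_{H^k}\le C_k\left(1+\|h\|_\infty^2\right)\left(1+\|h\|_{H^k}\right).
\eeq
The linear evolution is unitary on $H^k$. A unique local solution therefore exists in every $H^k$, and it continues as long as $\|h\|_\infty$ stays bounded. The energy is conserved because $dE/dt=2\int\partial_t\psi\cdot i\partial_t\psi=0$.

Next, we have
\beq
\left|\frac{d}{dt}\|h\|^2\right|=2\left|\im\int h^*\left[\lambda(|\psi|^2-1)\varphi-(\nabla^2+1)\varphi\right]\right|\le C(1+\sqrt E)\,\|h\|,
\eeq
and $\|\bm\nabla h\|^2=Q_0(h)+\|h\|^2\le2E+2Q_0(\varphi)+\|h\|^2$. Thus $\|h\|_{H^1}$ is bounded on bounded time intervals. Under such a bound, the Brezis-Gallouet inequality gives $\|h\|_\infty^2\le C\ln N$, where $N=2+\|h\|_{H^2}$. Equation~\eqref{tame} then yields $N(t)\le N(0)+C\int_0^tN\ln N\,dt'$, which excludes a divergence in finite time. The same argument applies to negative times.

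\end{document}
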